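\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title[H\"older gradients for orthotropic functionals]{H\"older continuity of the gradient for singular, vectorial and double-phase orthotropic functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that local minimizers $u\colon\Omega\subset\R^n\to\R^N$ of $\sum_i\int|u_{x_i}|^p\,dx$ are of class $C^{1,\beta}$ whenever $|p-2|\le c_\beta/\sqrt n$. Here $\beta<1$ is arbitrary and $c_\beta>0$ depends neither on $n$ nor on $N$. We then show that minimizers of
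\[
\sum_{i=1}^n\int_\Omega\big(|u_{x_i}|^p+a(x)|u_{x_i}|^q\big)\,dx,\qquad 0\le a\in C^{0,\alpha},\qquad 1\le\frac qp\le1+\frac\alpha n,
\]
have a H\"older continuous gradient if $p\ge 2-c_0/\sqrt n$ and, in the vectorial case, $q\le 2+c_0/\sqrt n$. The constant $c_0>0$ is absolute.
\end{abstract}
\maketitle

\section{Introduction}

We study the continuity of the gradient of local minimizers of
\begin{equation}\label{main}
\cF[u,\Omega]=\sum_{i=1}^n\int_\Omega\big(|u_{x_i}|^p+a(x)|u_{x_i}|^q\big)\,dx .
\end{equation}
Here $\Omega\subset\R^n$ is bounded and open, $n\ge2$, $u$ takes values in $\R^N$, $1<p\le q$ and $a\ge0$. The main difficulty is already present when $a\equiv0$, that is, for the \emph{orthotropic} energy
\begin{equation}\label{ortho}
\sum_{i=1}^n\int_\Omega|u_{x_i}|^p\,dx .
\end{equation}
For every $p\neq2$ its ellipticity ratio is unbounded near the set where a single partial derivative vanishes.

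Scalar minimizers of \eqref{ortho} are locally Lipschitz \cite{BBLV,BBL}. In the plane they are $C^1$ by a theorem of Bousquet and Brasco \cite{BB}, and their gradient is H\"older continuous \cite{Ka,MX}. Continuity of the gradient for $n\ge3$ was posed as a problem in \cite[Remark 1.2]{BBL} and \cite[Section 7]{Mo}. For $N=1$ and $p\ge2$ it has just been proved by Guan, Liang, Wang and Zhou \cite{GLWZ} and by Lee, Ok and Stroffolini \cite{LOS}. Both proofs apply De Giorgi's method to directional derivatives. They need a scalar unknown and an integrand with locally bounded Hessian, so they cover neither systems nor the singular range $p<2$.

The singular range has an obstacle of its own. Near a point where $\nabla u=e_1$, the Euler--Lagrange equation rescales to
\[
w_{x_1x_1}+\sum_{i\ge2}\big(|w_{x_i}|^{p-2}w_{x_i}\big)_{x_i}=0,
\]
which has nonstandard growth. As soon as $2-p>2/n$, this equation is solved away from the $x_1$-axis by a positive multiple of
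\[
|x_1|^{\frac2{2-p}}\Big(\sum_{i\ge2}|x_i|^{\frac p{p-1}}\Big)^{-\frac{p-1}{2-p}} .
\]
This is the unbounded profile behind the counterexamples of Giaquinta and Marcellini \cite{Gia,Ma}.

The weight $a$ gives \eqref{main} a \emph{double-phase} structure in the sense of Zhikov \cite{Zh}. For the isotropic integrand $|\nabla u|^p+a(x)|\nabla u|^q$, H\"older continuity of the gradient holds when
\begin{equation}\label{gap}
0\le a\in C^{0,\alpha}(\Omega),\qquad \alpha\in(0,1],\qquad \frac qp\le1+\frac\alpha n ,
\end{equation}
see \cite{CM,BCM}. The functional \eqref{main} was studied by Almi, Leone and Manzo \cite{ALM}. They proved that scalar minimizers are Lipschitz if $p\ge2$, $q/p<1+\alpha/n$ and $a\in W^{1,n/(1-\alpha)}$. They left open the case $p<2$, the borderline value of $q/p$, and $C^1$ regularity in the plane.

\begin{defn}
A map $U\in W^{1,p}(\Omega;\R^N)$ with $\cF[U,\Omega]<\infty$ is a \emph{local minimizer} if $\cF[U,\Omega']\le\cF[W,\Omega']$ whenever $\Omega'\Subset\Omega$ is open and $W-U\in W^{1,p}_0(\Omega';\R^N)$.
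\end{defn}

Our first theorem covers singular exponents and systems. Its range has width of order $n^{-1/2}$, so in high dimension it extends far beyond the value $2-2/n$ found above.

\begin{thm}[Orthotropic $p$-harmonic maps]\label{thm1}
For every $\beta\in(0,1)$ there is $c_\beta>0$, depending only on $\beta$, with the following property. Let $n\ge2$, $N\ge1$ and
\[
|p-2|\le \frac{c_\beta}{\sqrt n}.
\]
Then every local minimizer $U$ of \eqref{ortho} belongs to $C^{1,\beta}_{\rm loc}(\Omega;\R^N)$. For every ball $B_R\Subset\Omega$,
\begin{equation}\label{est}
\sup_{B_{R/2}}|\nabla U|+R^\beta[\nabla U]_{C^{0,\beta}(B_{R/2})}\le C\fint_{B_R}|\nabla U|\,dx ,
\end{equation}
where $C$ depends only on $n$ and $\beta$.
\end{thm}

The second theorem concerns the full functional. It contains all the exponents treated in \cite{ALM} and requires no derivative of the weight.

\begin{thm}[Double phase]\label{thm2}
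There is an absolute constant $c_0>0$ with the following property. Assume \eqref{gap} and $q\ge p\ge2-c_0/\sqrt n$. If $N\ge2$, assume also that $q\le2+c_0/\sqrt n$. Then every local minimizer of \eqref{main} belongs to $C^{1,\beta_0}_{\rm loc}(\Omega;\R^N)$ for some $\beta_0=\beta_0(n,p,q,\alpha)>0$.
\end{thm}

The order $n^{-1/2}$ is familiar from the conditions of Cordes \cite{Co} and Koshelev \cite{Ko}, which ask the ellipticity ratio to be close to one. Here that ratio is infinite, and we recover closeness to the Laplacian only on average. We average the solution against Gaussians with a separate variance in each coordinate. The variances grow according to an ordinary differential equation, at rates fixed by the mean and the fluctuation of the corresponding partial derivative. Along this flow each coordinate produces an error of relative size $|p-2|$, and summing the errors costs a factor $\sqrt n$ (Proposition \ref{gauss}).

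All other constants in this decay estimate are powers of $n$. One step of the iteration therefore spans only a polynomial range of scales, on which $t^{p-2}$ is almost constant. In Section \ref{s:aut} we pass between such ranges by an intrinsic scaling of the kind used in \cite{GLWZ,LOS}, and we absorb an a priori H\"older seminorm, in the spirit of \cite{Si}. In Section \ref{s:dp} we freeze the weight with the help of Zhikov's mollification argument \cite{Zh}, which is also used in \cite{ALM}. Theorem \ref{thm1} does not rely on \cite{GLWZ,LOS}. The oscillation estimate of \cite{GLWZ} enters only in the scalar cases of Theorem \ref{thm2} in which $q$ is not close to $2$.

\medskip
\noindent{\bf Outlook.} We do not settle the whole range $1<p<2$, and we do not know whether the order $n^{-1/2}$ is optimal for equations or for systems. The constant $c_\beta$ could be computed from the proof, but we have not done so. The constant $c_0$ also involves a compactness argument in finitely many dimensions.

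\section{Preliminaries}

We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms. For $z=(z_1,\dots,z_n)$ with entries in $\R$ or in $\R^N$ we put $|z|_\infty=\max_i|z_i|$. We set $Q_r(x)=x+(-r,r)^n$ and $Q_r=Q_r(0)$. A constant is called \emph{absolute} if it depends on no parameter, in particular not on $n$ or $N$.

Let $0<\delta\le1/4$ and $\Lambda\ge\delta$. We denote by $\cA(\delta,\Lambda)$ the class of smooth even functions $A\colon\R\to(0,\infty)$ such that
\[
-\delta A(t)\le tA'(t)\le\Lambda A(t),\qquad t^2|A''(t)|\le(2+\Lambda)^2A(t).
\]
For such $A$ we put $g_A(s)=A(|s|)s$, $s\in\R^N$. The class is stable under sums and under $A\mapsto c_1A(c_2\,\cdot)$ with $c_1,c_2>0$. Its elements satisfy
\begin{equation}\label{power}
(t/s)^{-\delta}\le A(t)/A(s)\le(t/s)^\Lambda\qquad\text{for }0<s\le t .
\end{equation}
The class contains $(t^2+\kappa^2)^{r/2}$ whenever $\kappa>0$ and $-\delta\le r\le\Lambda$.

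\subsection{Auxiliary lemmas}
We use the following case of \cite[Lemma 6.1]{Giu}.

\begin{lem}\label{iter}
Let $Y\ge0$ be bounded on $[R/2,R]$ and let $B_1,B_2\ge0$. If $Y(s)\le\frac12Y(t)+B_1(t-s)^{-n}+B_2$ for $R/2\le s<t\le R$, then $Y(R/2)\le C(n)(B_1R^{-n}+B_2)$.
\end{lem}

The next lemma says that $g_A$ is almost affine at every scale.

\begin{lem}\label{affine}
Let $A\in\cA(\delta,\delta)$, $m,h\in\R^N$, $\omega>0$ and $b=A(|m|+\omega)$. Then, with $C$ absolute,
\[
|g_A(m+h)-g_A(m)-bh|\le C\,\delta\, b\,\omega\,(1+|h|/\omega)^{3/2}.
\]
\end{lem}

\begin{proof}
Assume $h\ne0$ and put $R=|m|+\omega$. For $s\neq0$ let $k=\max\{|s|/R,R/|s|\}$. By \eqref{power} and concavity, $|A(|s|)-b|\le b(k^\delta-1)\le2\delta bk^{1/2}$. In the operator norm we also have $\|Dg_A(s)-A(|s|)I\|\le\delta A(|s|)\le\delta bk^{1/2}$. Hence the left-hand side is at most
\[
3\delta b|h|\int_0^1\Big(\frac{|m+th|^{1/2}}{R^{1/2}}+\frac{R^{1/2}}{|m+th|^{1/2}}\Big)dt .
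\]
The first term of the integrand is at most $(1+|h|/\omega)^{1/2}$. Since $|m+th|\ge\big||m|-t|h|\big|$, the integral of the second is at most $CR^{1/2}(|m|+|h|)^{-1/2}\le C(1+\omega/|h|)^{1/2}$. The claim follows.
\end{proof}

We quote \cite[Theorem 1.1]{GLWZ} in its uniform form, which is stated in the introduction of that paper and proved in its Section 5.

\begin{thm}[Guan, Liang, Wang, Zhou]\label{glwz}
Let $\mathcal G\subset C^1(\R)$ be a family whose derivatives are uniformly bounded on compact sets and uniformly positive on compact subsets of $\R\setminus\{0\}$. For every $\varepsilon>0$ there is $\rho=\rho(n,\mathcal G,\varepsilon)\in(0,1/2)$ with the following property. If $G_i\in\mathcal G$ and $w\colon Q_1\to\R$ is a weak solution of $\sum_i(G_i(w_{x_i}))_{x_i}=0$ with $|\nabla w|_\infty\le3$, then $\operatorname{osc}_{Q_\rho}w_{x_i}\le\varepsilon$ for every $i$.
\end{thm}

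In \cite{GLWZ} the statement has $n\ge3$ and $|\nabla w|_\infty\le1$. One reduces to that case by adding a dummy variable and dividing $w$ by $3$.

\subsection{Gaussian averages}
Let $Z$ be a standard Gaussian vector in $\R^n$. For $\tau\in(0,\infty)^n$ set
\[
P_\tau h(x)=\E\,h(x+\sqrt\tau Z),\qquad \sqrt\tau Z=(\sqrt{\tau_1}Z_1,\dots,\sqrt{\tau_n}Z_n).
\]
Then $\partial_{\tau_i}P_\tau h=\frac12P_\tau h_{x_ix_i}$. For $t>0$ we put $\cT_t=[t/2,2t]^n$. When $x$ and $\tau$ are fixed we write $\|h\|_r=(P_\tau|h|^r(x))^{1/r}$.

\begin{lem}\label{heat}
Let $h$ be a smooth map from $\R^n$ to a Euclidean space, constant outside a compact set. Let $x\in\R^n$ and $\tau\in\cT_t$. Then, with $C$ absolute,
\begin{gather}
|\nabla P_\tau h(x)|\le\sqrt{2/t}\;\|h-h(x)\|_2,\label{h1}\\
\|h-P_\tau h(x)\|_2^2\le2t\int_0^1P_{(1-s)\tau}\big(|\nabla P_{s\tau}h|^2\big)(x)\,ds,\label{h2}\\
|D^2P_\tau h(x)|\le Ct^{-1}\|h\|_{4/3},\qquad |D^2P_\tau h_{x_i}(x)|\le Ct^{-3/2}\|h\|_{4/3}.\label{h3}
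\end{gather}
\end{lem}

\begin{proof}
We have $\partial_jP_\tau h(x)=\tau_j^{-1/2}\E[Z_j(h(x+\sqrt\tau Z)-h(x))]$, so \eqref{h1} is Bessel's inequality. To obtain \eqref{h2}, integrate over $s\in(0,1)$ the identity
\[
\frac d{ds}P_{(1-s)\tau}\big(|P_{s\tau}h|^2\big)=-\sum_j\tau_jP_{(1-s)\tau}\big(|\partial_jP_{s\tau}h|^2\big).
\]
For \eqref{h3}, take vectors $S_{jk}=S_{kj}$ with $\sum|S_{jk}|^2=1$ and set
\[
\psi(Z)=\sum_{j,k}(\tau_j\tau_k)^{-1/2}(Z_jZ_k-\delta_{jk})S_{jk}.
\]
Gaussian integration by parts gives
\begin{align*}
\sum_{j,k}S_{jk}\cdot\partial_{jk}P_\tau h(x)&=\E[\psi\cdot h(x+\sqrt\tau Z)],\\
\sum_{j,k}S_{jk}\cdot\partial_{jk}P_\tau h_{x_i}(x)&=\tau_i^{-1/2}\,\E[(Z_i\psi-\partial_i\psi)\cdot h(x+\sqrt\tau Z)].
\end{align*}
Directly, $\E|\psi|^2+\E|\partial_i\psi|^2\le Ct^{-2}$. By hypercontractivity \cite[Theorem 5.10]{Ja}, the $L^8$ norm of a real Gaussian polynomial of degree at most two is at most $7$ times its $L^2$ norm. Minkowski's inequality extends this to vector-valued polynomials. Thus $\psi$ and $Z_i\psi-\partial_i\psi$ have $L^4$ norm at most $C/t$. We conclude by H\"older's inequality.
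\end{proof}

\section{Decay of normalized solutions}

The rescaling in Section \ref{s:aut} will produce maps of the following kind.

\begin{defn}
A map $w\in C^\infty(\overline Q_1;\R^N)$ is a \emph{$(\delta,\Lambda,\beta)$-normalized solution} if
\begin{gather*}
w(0)=0,\qquad\nabla w(0)=0,\qquad|\nabla w|_\infty\le1,\\
|\nabla w(z)-\nabla w(z')|_\infty\le4^{1+\Lambda}|z-z'|_\infty^\beta\qquad\text{for }z,z'\in\overline Q_1,
\end{gather*}
and there are $A_i\in\cA(\delta,\Lambda)$ and $\mu_i\in\R^N$ with $A_i(|\mu_i|+1)=1$ such that
\[
\Big|\sum_{i=1}^n\big(G_i(w_{x_i})\big)_{x_i}\Big|\le\delta\quad\text{in }Q_1,\qquad\text{where }G_i(s)=g_{A_i}(\mu_i+s)-g_{A_i}(\mu_i).
\]
\end{defn}

The following proposition is the core of the paper.

\begin{prop}\label{gauss}
Let $\theta\in(1/2,1)$. There are $c,k>0$, depending only on $\theta$, with the following property. Let $\eta\in(0,1)$, $\beta\in[1/3,1)$ and
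\begin{equation}\label{small}
\delta\big(\sqrt n+\log(1/\eta)\big)\le c .
\end{equation}
Then every $(\delta,\delta,\beta)$-normalized solution satisfies
\[
|\nabla w(z)|\le n^k\big(|z|_\infty^\theta+\eta\big)\qquad\text{for }z\in\overline Q_1 .
\]
\end{prop}

\begin{proof}
In this proof $C$ denotes absolute constants. Since $n\ge2$, absolute factors can be absorbed into $n^C$.

\smallskip\noindent{\bf Step 1. A seminorm.}
Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-3/4,3/4]$. Put $v(x)=w(x)\prod_i\chi(x_i)$, extended by zero, and let $\xi=\nabla v$, $\xi_i=v_{x_i}$. Then
\[
\sup|\xi|+[\xi]_{C^{0,1/3}(\R^n)}\le n^C .
\]
Lemma \ref{affine} with $m=\mu_i$ and $\omega=1$ gives $|G_i(\xi_i)|\le n^C$. By \eqref{h1},
\begin{equation}\label{crude}
\sqrt t\,|D^2P_\tau v|\le n^Ct^{1/6}\qquad\text{for }\tau\in\cT_t .
\end{equation}
Let $T=n^{-2}$ and define
\begin{gather*}
\phi(x,t)=t^{\theta/2}+(\eta+|x|^2)\,t^{1/8},\\
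\cS=\sup\Big\{\frac{\sqrt t\,|D^2P_\tau v(x)|}{\phi(x,t)}:\ x\in\R^n,\ 0<t\le T,\ \tau\in\cT_t\Big\}.
\end{gather*}
By \eqref{crude}, $\cS$ is finite, and the quotient is at most $n^C$ if $|x|\ge1/4$ or $t\le\eta^{24}$. We shall bound $\cS$ by a power of $n$.

\smallskip\noindent{\bf Step 2. The variance of the gradient.}
Let $t\le T$ and $\tau\in\cT_t$. For $s\in(0,1)$ we have $s\tau\in\cT_{st}$ and $\phi(\cdot,st)\le s^{1/8}\phi(\cdot,t)$. Moreover $P_{(1-s)\tau}(|\cdot|^4)(x)\le C(|x|^4+n^2t^2)$ and $nt\le t^{1/2}\le t^{\theta/2}$. Hence $P_{(1-s)\tau}(\phi(\cdot,t)^2)(x)\le C\phi(x,t)^2$, and \eqref{h2} yields
\begin{equation}\label{var}
\|\xi-P_\tau\xi(x)\|_2^2\le C\cS^2\phi(x,t)^2\int_0^1s^{-3/4}\,ds\le C\cS^2\phi(x,t)^2 .
\end{equation}

\smallskip\noindent{\bf Step 3. The flow of variances.}
Fix $|x|\le1/4$, $t\in[\eta^{24},T]$ and $\tau^0\in\cT_t$. For $s\in[t,T]$ and $\tau\in(0,\infty)^n$ define
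\[
m_i=P_\tau\xi_i(x),\qquad\omega_i=\|\xi_i-m_i\|_2+\frac{\phi(x,s)}{\sqrt n},\qquad b_i(s,\tau)=A_i\big(|\mu_i+m_i|+\omega_i\big).
\]
We have $|m_i|\le n^C$ and $\eta^4/\sqrt n\le\omega_i\le n^C$. Therefore
\[
(\eta/n)^C\le\frac{|\mu_i+m_i|+\omega_i}{|\mu_i|+1}\le n^C .
\]
By \eqref{power} and \eqref{small}, $1/2\le b_i\le2$ if $c$ is small. The $b_i$ are continuous, so Peano's theorem provides a solution of
\[
\tau_i'(s)=b_i(s,\tau(s))\quad\text{on }[t,T],\qquad\tau(t)=\tau^0 ,
\]
and $\tau(s)\in\cT_s$ for every $s$. From now on $m_i,\omega_i,b_i$ and the norms $\|\cdot\|_r$ are evaluated at $(s,\tau(s))$. In particular $m_i,\omega_i,b_i$ are constants with respect to the space variable. Put
\[
f=\sum_i\big(G_i(\xi_i)\big)_{x_i},\qquad e_i=G_i(\xi_i)-G_i(m_i)-b_i(\xi_i-m_i).
\]
Then $\sum_ib_iv_{x_ix_i}=f-\sum_i(e_i)_{x_i}$, and thus
\begin{equation}\label{flow}
2\frac d{ds}D^2P_{\tau(s)}v(x)=D^2P_{\tau(s)}f(x)-\sum_iD^2P_{\tau(s)}(e_i)_{x_i}(x).
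\end{equation}
By Lemma \ref{affine} and the choice of $\omega_i$,
\[
\|e_i\|_{4/3}\le C\delta\,\omega_i\,\big\|1+|\xi_i-m_i|/\omega_i\big\|_2^{3/2}\le C\delta\,\omega_i .
\]
The Cauchy--Schwarz inequality and \eqref{var} give $\sum_i\omega_i\le C\sqrt n\,(\cS+1)\phi(x,s)$. By \eqref{h3}, the sum in \eqref{flow} therefore has norm at most
\begin{equation}\label{err}
C\delta\sqrt n\,(\cS+1)\,\phi(x,s)\,s^{-3/2}.
\end{equation}

To treat $f$, take a smooth $\zeta\colon\R^n\to[0,1]$ with $\zeta=0$ on $Q_{1/2}$, $\zeta=1$ outside $Q_{3/4}$ and $|\zeta_{x_i}|\le C$. Write
\[
f=(1-\zeta)f+\sum_i\big(\zeta G_i(\xi_i)\big)_{x_i}-\sum_i\zeta_{x_i}G_i(\xi_i).
\]
The first term is bounded by $1$, because $v=w$ on $Q_{3/4}$. The maps $\zeta G_i(\xi_i)$ and $\zeta_{x_i}G_i(\xi_i)$ are bounded by $n^C$ and vanish on $Q_{1/2}$. By Chebyshev's inequality, $x+\sqrt{\tau(s)}Z\notin Q_{1/2}$ with probability at most $32ns$. So their $\|\cdot\|_2$ norms are at most $n^Cs^{1/2}$, and \eqref{h3} gives
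\begin{equation}\label{tail}
|D^2P_{\tau(s)}f(x)|\le n^Cs^{-1}\le n^C\phi(x,s)\,s^{-3/2}.
\end{equation}

We integrate \eqref{flow} from $t$ to $T$. Since $\phi(x,s)\le(s/t)^{\theta/2}\phi(x,t)$,
\[
\int_t^T\phi(x,s)\,s^{-3/2}\,ds\le\frac2{1-\theta}\,\frac{\phi(x,t)}{\sqrt t}.
\]
By \eqref{crude}, $|D^2P_{\tau(T)}v(x)|\le n^C\le n^C\phi(x,t)/\sqrt t$. We use \eqref{err} and \eqref{tail}, take the supremum over $x,t,\tau^0$, and include the cases settled in Step 1. This gives
\[
\cS\le\frac{n^C+C\delta\sqrt n\,(\cS+1)}{1-\theta}.
\]
If $c$ is a small multiple of $1-\theta$, we can absorb $\cS$ and obtain $\cS\le n^C/(1-\theta)$.

\smallskip\noindent{\bf Step 4. Conclusion.}
Write $P_t$ for $P_{(t,\dots,t)}$. We have
\[
\partial_tP_t\xi(x)=\frac1{2t}\,\E\big[(|Z|^2-n)\big(\xi(x+\sqrt tZ)-P_t\xi(x)\big)\big].
\]
By \eqref{var} and integration in $t$, $|\xi(x)-P_t\xi(x)|\le C\sqrt n\,\cS\,\phi(x,t)$ for $t\le T$. Let $0<|z|\le1/n$ and $t=|z|^2$. On the segment from $0$ to $z$ we have $\phi(\cdot,t)\le2|z|^\theta+\eta$ and $|\nabla P_t\xi|\le\cS\phi(\cdot,t)/|z|$. Hence
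\[
|\nabla w(z)|=|\xi(z)-\xi(0)|\le C\sqrt n\,\cS\,(|z|^\theta+\eta).
\]
For $|z|>1/n$ the claim follows from $|\nabla w|\le\sqrt n$.
\end{proof}

For scalar solutions we can also allow large $\Lambda$, at the price of a smallness condition on $\delta$ that is not explicit.

\begin{prop}\label{comp}
Let $N=1$ and $\Lambda\ge1$. There is $\rho=\rho(n,\Lambda)\in(0,1/2)$ with the following property. For every $\beta\in(0,1)$ there is $\delta=\delta(n,\Lambda,\beta)>0$ such that all $(\delta,\Lambda,\beta)$-normalized solutions satisfy $|\nabla w|_\infty\le1/4$ on $\overline Q_\rho$.
\end{prop}

\begin{proof}
Let $\rho$ be given by Theorem \ref{glwz} for $\varepsilon=1/8$ and for the family $\mathcal G$ of all $G\in C^1(\R)$ with
\[
3^{-\Lambda}\min\{1,|s|\}^\Lambda\le G'(s)\le(1+\Lambda)\max\{1,|s|\}^\Lambda .
\]
Suppose that the claim fails for solutions $w^j$ with data $A_i^j,\mu_i^j,G_i^j$ and $\delta_j\to0$. After passing to a subsequence, $w^j\to w$ in $C^1(\overline Q_1)$, and for each $i$ one of the following cases occurs.

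\emph{Case 1: $|\mu_i^j|\ge2$ for all $j$.} For $|s|\le1$ we have $\frac13\le|\mu^j_i+s|/(|\mu_i^j|+1)\le1$. Hence the functions $G_i^j$ are bounded in $C^2([-1,1])$. A subsequence converges in $C^1$ to some $G_i$ with $3^{-\Lambda}\le G_i'\le1+\Lambda$. Extended affinely outside $[-1,1]$, $G_i$ belongs to $\mathcal G$.

\emph{Case 2: $\mu_i^j\to\mu_i\in[-2,2]$.} A subsequence of $A_i^j$ converges in $C^1_{\rm loc}(0,\infty)$ to some $A$ with $0\le tA'\le\Lambda A$ and $A(|\mu_i|+1)=1$. Since $|g_{A_i^j}(s)|\le C|s|^{3/4}$ near $0$, we have $g_{A_i^j}\to g_A$ locally uniformly. Near $0$ the function $tA'(t)$ is integrable with respect to $dt/t$ and Lipschitz in $\log t$, so it tends to $0$. Thus $g_A\in C^1(\R)$, and $g_A\in\mathcal G$.

Add to $w$ the function $\sum\mu_ix_i$, where the sum runs over the indices in Case 2. Theorem \ref{glwz} applies to the result. Since $\nabla w(0)=0$, it gives $|\nabla w|_\infty\le1/8$ on $\overline Q_\rho$. This contradicts the choice of $w^j$.
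\end{proof}

\section{Local estimates for autonomous functionals}\label{s:aut}

We call $(\delta,\Lambda,\beta)$ \emph{good} if there are $\gamma\in(0,1)$ and $L\ge2$ such that
\[
\beta=\frac{2\gamma}{2+\Lambda+\gamma\Lambda},\qquad L^\delta\le2,\qquad\rho:=4L^{-1/\gamma}\le1,
\]
and every $(\delta,\Lambda,\beta)$-normalized solution satisfies
\begin{equation}\label{good}
|\nabla w|_\infty\le\frac1{2L}\qquad\text{on }\overline Q_\rho .
\end{equation}

\begin{lem}\label{exist}
{\rm(a)} For every $\beta\in(0,1)$ there is $c_\beta\in(0,1/4]$ such that, for all $n$ and $N$ and for $\delta=c_\beta/\sqrt n$, the triple $(\delta,\delta,\beta')$ is good for some $\beta'\ge\beta$. The numbers $\gamma$ and $L$ depend only on $n$ and $\beta$.

{\rm(b)} If $N=1$ and $\Lambda\ge1$, there are $\delta_0=\delta_0(n,\Lambda)$ and $\beta=\beta(n,\Lambda)$ such that $(\delta_0,\Lambda,\beta)$ is good.
\end{lem}

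\begin{proof}
(a) Let $\gamma=(1+\beta)/2$ and $\theta=(1+\gamma)/2$, and let $c,k$ be as in Proposition \ref{gauss}. Since $\theta>\gamma$, there is $l=l(\beta)\ge1$ such that $L=n^l$ satisfies $4L^{-1/\gamma}\le1$ and
\[
n^k\big(4L^{-\theta/\gamma}+L^{-2}\big)\le\frac1{2L}\qquad\text{for all }n\ge2 .
\]
Take $\eta=L^{-2}$. As $\log n\le\sqrt n$, both \eqref{small} and $L^\delta\le2$ hold if $c_\beta$ is small. For small $c_\beta$ we also have $\beta':=2\gamma/(2+\delta+\gamma\delta)\ge\max\{\beta,1/3\}$. Proposition \ref{gauss} now gives \eqref{good}.

(b) Take $L=2$ and $\rho$ from Proposition \ref{comp}. These determine $\gamma$ and $\beta$, and that proposition then provides $\delta_0$.
\end{proof}

\subsection{Intrinsic boxes}

\begin{prop}\label{apriori}
Let $(\delta,\Lambda,\beta)$ be good and let $A\in\cA(\delta,\Lambda)$. Let $u\in C^\infty(\overline Q_R;\R^N)$ solve $\sum_i(g_A(u_{x_i}))_{x_i}=f$, and define $F\ge0$ by $A(F)F=R\sup|f|$. Then
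\[
\sup_{Q_{R/2}}|\nabla u|+R^\beta[\nabla u]_{C^{0,\beta}(Q_{R/4})}\le C\Big(\fint_{Q_R}|\nabla u|\,dx+F\Big),
\]
where $C$ depends only on $n,\delta,\Lambda,\gamma,L$.
\end{prop}

\begin{proof}
In the first three steps we assume $R=1$, $A(1)=1$, $|\nabla u|_\infty\le1$ and $|f|\le1$, and we prove
\begin{equation}\label{unit}
[\nabla u]_{C^{0,\beta}(Q_{1/2})}\le C .
\end{equation}

\smallskip\noindent{\bf Step 1. The boxes.}
For $m\in\R^N$ and $\lambda>0$ let $\omega(m,\lambda)$ be the positive solution of $\omega^2A(|m|+\omega)=\lambda^2$. The derivative of $\log(\omega^2A(|m|+\omega))$ with respect to $\log\omega$ lies in $[2-\delta,2+\Lambda]$. So $\omega$ is well defined and
\begin{equation}\label{om1}
\sigma^{k_-}\le\frac{\omega(m,\sigma\lambda)}{\omega(m,\lambda)}\le\sigma^{k_+}\quad\text{for }\sigma\ge1,\qquad k_-=\frac2{2+\Lambda},\quad k_+=\frac2{2-\delta}.
\end{equation}
Note that $k_+\le1+\delta$ and $1+1/\gamma-k_-=k_-/\beta$. If $|m'-m|\le\omega=\omega(m,\lambda)$, then $|m'|+\omega$ and $|m|+\omega$ differ by a factor at most $2$. By \eqref{power}, $\omega=\omega(m',\lambda')$ for some $\lambda'$ with $2^{-\Lambda/2}\le\lambda'/\lambda\le2^{\Lambda/2}$. Hence
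\begin{equation}\label{om2}
2^{-\Lambda}\le\frac{\omega(m',\lambda)}{\omega(m,\lambda)}\le2^\Lambda\qquad\text{if }|m'-m|\le\omega(m,\lambda).
\end{equation}
Since $\omega(0,1)=1$, this gives $2^{-\Lambda}\le\omega(m,1)\le2^\Lambda$ for $|m|\le1$.

For $x\in Q_1$ put $d(x)=1-|x|_\infty$ and $\omega_i(x,\lambda)=\omega(u_{x_i}(x),\lambda)$. For $K>0$ let
\[
\cQ_K(x,\lambda)=\Big\{y:\ |y_i-x_i|\le\frac{d(x)}K\,\frac{\lambda^{1+1/\gamma}}{\omega_i(x,\lambda)}\ \text{ for all }i\Big\}.
\]
Consider the following property.
\begin{equation}\tag{$P_K$}
\begin{gathered}
|u_{x_i}(y)-u_{x_i}(x)|\le\omega_i(x,\lambda)\\
\text{for all }i,\ x\in Q_1,\ \lambda>0\text{ and }y\in\cQ_K(x,\lambda)\cap Q_1 .
\end{gathered}
\end{equation}
By \eqref{om1} there is $\lambda_0=\lambda_0(\Lambda)\ge1$ such that $\omega_i(x,\lambda)\ge2$ for $\lambda\ge\lambda_0$. So only the values $\lambda\le\lambda_0$ matter. For these, $\omega_i(x,\lambda)$ is comparable to $\lambda$, with constants depending on $A$. As $\nabla u$ is Lipschitz and $\gamma<1$, $(P_K)$ holds for some large $K$ depending on $u$ and $A$.

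\smallskip\noindent{\bf Step 2. Self-improvement.}
By \eqref{om1} we can fix $K_0=K_0(\delta,\Lambda,\gamma,L)$ such that
\begin{equation}\label{K0}
\frac{\lambda^{1+1/\gamma}}{\omega_i(x,\lambda)}\le\frac{K_0}2\qquad\text{and}\qquad\lambda^{1/\gamma-1}\le\delta K_0\qquad\text{for }\lambda\le L\lambda_0 .
\end{equation}
We claim that $(P_K)$ implies $(P_{K/2})$ whenever $K\ge K_0$.

Fix $x\in Q_1$ and $\lambda\le\lambda_0$. Put $\bar\lambda=L\lambda$, $\bar\omega_i=\omega_i(x,\bar\lambda)$ and $r=d(x)\bar\lambda^{1/\gamma}/K$. The change of variables $y_i=x_i+r\bar\lambda z_i/\bar\omega_i$ maps $\overline Q_1$ onto $\cQ_K(x,\bar\lambda)$. By \eqref{K0} this box lies in $Q_1$, and $d(y)\ge d(x)/2$ on it. Set
\[
w(z)=\frac{u(y)-u(x)-\nabla u(x)(y-x)}{r\bar\lambda},\qquad A_i(t)=\frac{\bar\omega_i^2}{\bar\lambda^2}A(\bar\omega_it),\qquad\mu_i=\frac{u_{x_i}(x)}{\bar\omega_i}.
\]
Then $w_{z_i}(z)=(u_{x_i}(y)-u_{x_i}(x))/\bar\omega_i$, so $|\nabla w|_\infty\le1$ by $(P_K)$. Moreover $A_i\in\cA(\delta,\Lambda)$, $A_i(|\mu_i|+1)=1$, and by \eqref{K0}
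\[
\Big|\sum_i\big(g_{A_i}(\mu_i+w_{z_i})\big)_{z_i}\Big|=\frac r{\bar\lambda}\,|f(y)|\le\delta .
\]

Next let $z,z'\in\overline Q_1$ and $\nu\in(0,1]$, and let $y$ correspond to $z$. By \eqref{om1} and \eqref{om2}, $\omega_i(y,\nu\bar\lambda)\le2^\Lambda\nu^{k_-}\bar\omega_i$. Thus $(P_K)$, applied at the point $y$ and the level $\nu\bar\lambda$, shows that
\begin{equation}\label{hold}
|z'-z|_\infty\le2^{-1-\Lambda}\nu^{k_-/\beta}\quad\Longrightarrow\quad|\nabla w(z')-\nabla w(z)|_\infty\le2^\Lambda\nu^{k_-}.
\end{equation}
Together with $|\nabla w|_\infty\le1$, this gives $|\nabla w(z')-\nabla w(z)|_\infty\le4^{1+\Lambda}|z'-z|_\infty^\beta$. So $w$ is a normalized solution, and \eqref{good} holds.

In the variables $z$, the half-sides of $\cQ_{K/2}(x,\lambda)$ are
\[
2L^{-1-1/\gamma}\frac{\bar\omega_i}{\omega_i(x,\lambda)}\le2L^{\delta-1/\gamma}\le\rho .
\]
Hence on that box $|u_{x_i}(y)-u_{x_i}(x)|\le\bar\omega_i/(2L)\le\frac12L^\delta\omega_i(x,\lambda)\le\omega_i(x,\lambda)$. This proves the claim.

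\smallskip\noindent{\bf Step 3. Proof of \eqref{unit}.}
Property $(P_K)$ becomes weaker as $K$ grows. So Steps 1 and 2 give $(P_{K_0})$. For $x\in Q_{1/2}$ and $\lambda\le1$ we have $\omega_i(x,\lambda)\le2^\Lambda\lambda^{k_-}$, and the half-sides of $\cQ_{K_0}(x,\lambda)$ are at least $2^{-1-\Lambda}K_0^{-1}\lambda^{k_-/\beta}$. As with \eqref{hold}, this yields \eqref{unit}.

\smallskip\noindent{\bf Step 4. The general case.}
Let $Q_r(x)\subset Q_R$ and $M=\sup_{Q_r(x)}|\nabla u|+F$, which we may assume positive. We apply \eqref{unit} to $u(x+r\,\cdot)/(rM)$ with the coefficient $A(M\,\cdot)/A(M)$. The new right-hand side is bounded by $1$, because $tA(t)$ is increasing. We obtain
\begin{equation}\label{scaled}
r^\beta[\nabla u]_{C^{0,\beta}(Q_{r/2}(x))}\le C\Big(\sup_{Q_r(x)}|\nabla u|+F\Big).
\end{equation}
Let $Y(s)=\sup_{Q_s}|\nabla u|$. For $R/2\le s<t\le R$, $x\in Q_s$ and $\varepsilon\le1/2$, \eqref{scaled} with $r=t-s$ gives
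\[
|\nabla u(x)|\le\fint_{Q_{\varepsilon(t-s)}(x)}|\nabla u|\,dy+C\varepsilon^\beta\big(Y(t)+F\big).
\]
We choose $\varepsilon$ with $C\varepsilon^\beta\le1/2$. Lemma \ref{iter} then bounds $Y(R/2)$, and \eqref{scaled} bounds the seminorm.
\end{proof}

\subsection{Approximation}
Solutions of a regularized system need not be smooth a priori. We therefore construct smooth approximations by the continuity method on a torus. For a constant $a_0\ge0$ let
\[
H_0(z)=\sum_{i=1}^n\big(|z_i|^p+a_0|z_i|^q\big).
\]
We put $p_0=q$ if $a_0>0$, and $p_0=p$ if $a_0=0$.

\begin{prop}\label{frozen}
Let $(\delta,\Lambda,\beta)$ be good and let $2-\delta\le p\le q\le2+\Lambda$. Then every local minimizer $v$ of $\int H_0(\nabla v)\,dx$ is of class $C^{1,\beta}_{\rm loc}$ and satisfies \eqref{est}. The constant depends only on $n,\delta,\Lambda,\gamma,L$, and in particular not on $a_0$.
\end{prop}

\begin{proof}
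Let $Q_R$ be a cube compactly contained in the domain. Multiply $v$ by a cut-off function supported in $Q_R$ and equal to $1$ on $Q_{3R/4}$. We regard the product $\bar v$ as a $W^{1,p_0}$ map on the torus obtained from $Q_R$. Put $X=DH_0(\nabla\bar v)\in L^{p_0'}$, and let $X^\kappa$ be its mollification at scale $\kappa$. By the Euler--Lagrange equation, the smooth map $f^\kappa=\operatorname{div}X^\kappa$ vanishes in $Q_{R/2}$ for small $\kappa$. The function
\[
A(t)=p(t^2+\kappa^2)^{(p-2)/2}+qa_0(t^2+\kappa^2)^{(q-2)/2}
\]
belongs to $\cA(\delta,\Lambda)$. Let $\Sigma$ be the set of $\sigma\in[0,1]$ for which
\[
\sum_i\big(g_A(u_{x_i})\big)_{x_i}=\sigma f^\kappa
\]
has a smooth periodic solution with zero mean. Clearly $0\in\Sigma$.

The matrices $Dg_A$ are symmetric and positive definite. By Schauder theory for systems \cite[Chapter 5]{GM}, the linearization at a smooth solution is an isomorphism between the zero-mean subspaces of $C^{2,1/2}$ and $C^{0,1/2}$. By the implicit function theorem and elliptic regularity, $\Sigma$ is open.

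Testing the equation with $u$ bounds $\int|\nabla u|$ uniformly in $\sigma$. Proposition \ref{apriori} then gives a uniform $C^{1,\beta}$ bound. Schauder estimates for the differentiated system bound all higher derivatives. So $\Sigma$ is closed, and $1\in\Sigma$.

Let $v^\kappa$ be the solution for $\sigma=1$. By convexity it minimizes $\int(H_\kappa(\nabla u)-X^\kappa\cdot\nabla u)\,dx$, where $H_\kappa\ge H_0$ is obtained by replacing $|z_i|$ with $(|z_i|^2+\kappa^2)^{1/2}$. Comparison with $\bar v$ shows that $v^\kappa$ is bounded in $W^{1,p_0}$ as $\kappa\to0$. It also shows that every weak limit $v^0$ satisfies
\[
\int\big(H_0(\nabla v^0)-X\cdot\nabla v^0\big)\,dx\le\int\big(H_0(\nabla\bar v)-X\cdot\nabla\bar v\big)\,dx .
\]
The strictly convex function $z\mapsto H_0(z)-X(x)\cdot z$ attains its minimum only at $\nabla\bar v(x)$. Hence $\nabla v^0=\nabla\bar v$.

In $Q_{R/2}$, Proposition \ref{apriori} applies to $v^\kappa$ with $F=0$. Therefore $\nabla v^\kappa\to\nabla v$ locally uniformly there, and the estimate on $Q_{R/4}$ passes to the limit. A covering argument gives \eqref{est}.
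\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Combine Lemma \ref{exist}(a) with Proposition \ref{frozen} for $a_0=0$ and $q=p$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s:dp}

Assume \eqref{gap}, let $U$ be a local minimizer of \eqref{main}, and write $H(x,z)$ for the integrand. Constants may now depend on $n,p,q,\alpha$, $[a]_{C^{0,\alpha}}$ and $\|\nabla U\|_{L^p(\Omega)}$.

\subsection{The key estimate}
Fix a ball $B_{2r}=B_{2r}(x_0)\Subset\Omega$ with $r\le1$. Let $H_0$ correspond to $a_0=\inf_{B_{2r}}a$, and set
\[
E=\int_{B_{2r}}H(x,\nabla U)\,dx,\qquad\vartheta=r^\alpha\,(r^{-n}E)^{(q-p)/p}.
\]

\begin{prop}\label{compare}
If $\vartheta\le1/36$, there is a local minimizer $v$ of $\int H_0(\nabla v)\,dx$ in $B_r$ such that $\int_{B_r}H_0(\nabla v)\,dx\le E$ and
\[
\int_{B_r}\big(H(x,\nabla U)-H_0(\nabla U)\big)\,dx+\int_{B_r}H_0(\nabla U-\nabla v)\,dx\le C\vartheta^{1/4}E .
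\]
\end{prop}

\begin{proof}
We may assume $E>0$. Let $\varepsilon=\vartheta^{1/2}$ and $h=\varepsilon r$. By the pigeonhole principle there is $\rho\in[r,2r-3h]$ such that
\begin{equation}\label{shell}
\int_{B_{\rho+3h}\setminus B_\rho}H(x,\nabla U)\,dx\le C\varepsilon E .
\end{equation}
Let $v$ minimize $\int_{B_\rho}H_0(\nabla v)\,dx$ in $U+W_0^{1,p_0}(B_\rho;\R^N)$, and extend it by $U$. Then $\int_{B_{2r}}H_0(\nabla v)\,dx\le E$. Define
\[
d(x)=\min\Big\{h,\tfrac12\big(\rho+3h-|x-x_0|\big)_+\Big\},\qquad W(x)=\fint_{\{|y|<1\}}v\big(x+d(x)y\big)\,dy .
\]
For $|y|<1$ the map $x\mapsto x+d(x)y$ is bi-Lipschitz, has Jacobian in $[\frac12,\frac32]$, and is the identity outside $B_{\rho+3h}$. So $W$ is a competitor for $U$ in $B_{\rho+3h}$.

In $B_{\rho+h}$, $\nabla W(x)$ is the mean of $\nabla v$ over $B_h(x)$. Thus $|\nabla W|^p\le C\varepsilon^{-n}r^{-n}E$. Since $n(q-p)/p\le1$, it follows that
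\[
(a-a_0)|\nabla W|^{q-p}\le C\vartheta/\varepsilon=C\varepsilon .
\]
By Jensen's inequality and \eqref{shell},
\begin{equation}\label{inner}
\int_{B_{\rho+h}}H(x,\nabla W)\,dx\le(1+C\varepsilon)\int_{B_{\rho+2h}}H_0(\nabla v)\,dx\le\int_{B_\rho}H_0(\nabla v)\,dx+C\varepsilon E .
\end{equation}

Now let $x\in B_{\rho+3h}\setminus B_{\rho+h}$. The ball $B^x=B_{d(x)}(x)$ lies in $B_{\rho+3h}\setminus B_\rho$, where $v=U$. With $m=\fint_{B^x}|\nabla U|$ we have $|\nabla W(x)|\le\frac32m$ and $m\le Cd(x)^{-n/p}$. By \eqref{gap}, $d(x)^\alpha m^{q-p}\le C$. Hence, again by Jensen's inequality,
\[
H(x,\nabla W(x))\le C\Big(m^p+m^q\inf_{B^x}a\Big)\le C\fint_{B^x}H(y,\nabla U(y))\,dy .
\]
We integrate in $x$ and use the bound on the Jacobians and \eqref{shell}. The energy of $W$ in this shell is then at most $C\varepsilon E$. By \eqref{inner} and the minimality of $U$,
\[
\int_{B_\rho}\big(H(x,\nabla U)-H_0(\nabla U)\big)\,dx+\int_{B_\rho}\big(H_0(\nabla U)-H_0(\nabla v)\big)\,dx\le C\varepsilon E .
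\]
The first integrand and the second integral are nonnegative, so both integrals are at most $C\varepsilon E$.

For $l\in\{p,q\}$, $s,s'\in\R^N$ and $\eta\in(0,1)$ we have the elementary inequalities
\begin{gather*}
D_l:=(|s|+|s'|)^{l-2}|s-s'|^2\le C\big(|s'|^l-|s|^l-l|s|^{l-2}s\cdot(s'-s)\big),\\
|s-s'|^l\le\eta\,(|s|+|s'|)^l+\eta^{-1}D_l .
\end{gather*}
We apply them with $s=v_{x_i}$ and $s'=U_{x_i}$, and test the equation of $v$ with $U-v$. This gives $\int_{B_\rho}H_0(\nabla U-\nabla v)\,dx\le C(\eta+\varepsilon/\eta)E$. It remains to choose $\eta=\vartheta^{1/4}$.
\end{proof}

\subsection{Main proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\noindent{\bf Step 1. Choice of $c_0$.}
Let $c_*=c_{1/2}$ and $\delta_0$ be as in Lemma \ref{exist}, and let
\[
c_0=\min\big(\{c_*\}\cup\{\sqrt n\,\delta_0(n,1):\ 2\le n<4/c_*^2\}\big).
\]
We check that Proposition \ref{frozen} applies to $p,q$, with some $\beta=\beta(n,p,q)$. If $q\le2+c_*/\sqrt n$, we use Lemma \ref{exist}(a). Otherwise $N=1$. If $p\ge2$, we use Lemma \ref{exist}(b) with $\Lambda=\max\{1,q-2\}$. If $p<2$, then \eqref{gap} gives $c_*/\sqrt n<q-2<2/n$. So $n<4/c_*^2$ and $q<3$, and we use Lemma \ref{exist}(b) with $\Lambda=1$.

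\smallskip\noindent{\bf Step 2. Decay of the energy.}
Let $x_0$ vary in a compact subset of $\Omega$, and put $\mathcal E(\varrho)=\int_{B_\varrho}H(x,\nabla U)\,dx$. We have $\vartheta=r^{\alpha-n(q-p)/p}E^{(q-p)/p}$. By \eqref{gap} and the absolute continuity of the integral, $\vartheta\to0$ as $r\to0$, uniformly in $x_0$. This holds in the borderline case too.

For small $r$ let $v$ be as in Proposition \ref{compare}. Proposition \ref{frozen} and Jensen's inequality give
\begin{equation}\label{vest}
\sup_{B_{r/4}}H_0(\nabla v)+r^{\beta p}[\nabla v]^p_{C^{0,\beta}(B_{r/4})}\le Cr^{-n}E .
\end{equation}
With Proposition \ref{compare} we obtain
\[
\mathcal E(\varrho)\le C\big((\varrho/r)^n+\vartheta^{1/4}\big)\,\mathcal E(2r)\qquad\text{for }\varrho\le r/4 .
\]
Given $\nu\in(0,1)$, we first choose $\sigma$ small and then $r_0$ small, so that $\mathcal E(2\sigma r)\le\sigma^{n-\nu}\mathcal E(2r)$ for $r\le r_0$. Iteration gives $\mathcal E(\varrho)\le C_\nu\varrho^{n-\nu}$ for small $\varrho$, with $C_\nu$ independent of $x_0$ and $\varrho$. In particular $\vartheta\le C_\nu r^{\alpha-\nu\alpha/n}\le C_\nu r^{\alpha/2}$.

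\smallskip\noindent{\bf Step 3. Decay of the oscillation.}
By \eqref{vest}, Proposition \ref{compare} and Step 2,
\[
\fint_{B_\varrho}|\nabla U-(\nabla U)_{B_\varrho}|^p\,dx\le C_\nu\Big(\Big(\frac\varrho r\Big)^{\beta p}+\Big(\frac r\varrho\Big)^nr^{\alpha/8}\Big)r^{-\nu}\qquad\text{for }\varrho\le r/4 .
\]
We choose
\[
s=\frac{\alpha}{8(n+\beta p)},\qquad\varrho=r^{1+s},\qquad\nu=\frac{s\beta p}2,\qquad\beta_0=\frac{s\beta}{2(1+s)}.
\]
For small $r$ the right-hand side is then at most $C_\nu\varrho^{\beta_0p}$. By Campanato's characterization of H\"older spaces, $\nabla U\in C^{0,\beta_0}_{\rm loc}(\Omega)$.
\end{proof}

\end{document}
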